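\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Submodular Dominance from Cylinder Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution over sets satisfies Submodular Dominance if it gives every submodular function at least the expectation given by the product distribution with the same marginals. Qiu and Singla proved that Weak Negative Regression is sufficient for this property and that Negative Cylinder Dependence (NCD) is necessary. They asked whether NCD is sufficient up to a constant factor. We answer this question. For monotone non-negative functions, every NCD distribution obtains half the value of the product distribution. For general non-negative functions, a constant factor holds if the marginals stay away from $0$ or stay away from $1$; otherwise the loss can be $\Omega(\log n)$. The positive results come from a characterization, valid for all distributions, of a quantitative form of Submodular Dominance by cylinder inequalities.

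\medskip
As applications, we prove a dimension-free lower tail bound for submodular functions under NCD, a rounding guarantee for max-entropy distributions on arbitrary matroids, and online contention resolution schemes and submodular prophet inequalities for correlated inputs.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $U=\{1,\dots,n\}$. A function $f:2^U\to\mathbb{R}$ is \emph{submodular} if the marginal value $f(S\cup i)-f(S\setminus i)$ of each element $i$ decreases as $S$ grows. Many algorithms evaluate such a function on a random set whose marginals $\bx\in[0,1]^n$ are prescribed by a fractional solution. There are two standard benchmarks for the outcome. The \emph{multilinear extension} $F(\bx)\coloneqq\E_{R\sim\bx}[f(R)]$ is the expectation under the product distribution with marginals $\bx$. The \emph{concave closure} $f^+(\bx)$ is the largest expectation under any distribution with these marginals.

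Qiu and Singla~\cite{QS22} say that a distribution $\calD$ with marginals $\bx$ satisfies \emph{Submodular Dominance} if $\E_{S\sim\calD}[f(S)]\ge F(\bx)$ for all submodular $f$. Their main theorem, which extends a result of Christofides and Vaggelatou~\cite{CV04} for negatively associated variables, derives this property from \emph{Weak Negative Regression} (WNR). This condition says that for each $i$, conditioning on $i\in S$ makes $S\setminus i$ stochastically smaller. It concerns all monotone events, and it is often hard to verify. In this work we replace it by upper bounds on the probabilities $\Pr[A\subseteq S]$, at the cost of a constant factor.

\subsection{Approximate Submodular Dominance}

For a set $S$ and $t\in(0,1]$, the \emph{thinning} $S_t$ keeps each element of $S$ independently with probability $t$. Thinning lets us relax Submodular Dominance without any assumption on the sign or monotonicity of $f$.

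\begin{definition}[$t$-Dominance]
A distribution $\calD$ with marginals $\bx$ satisfies \emph{$t$-Dominance} if every submodular $f:2^U\to\mathbb{R}$ with $f(\emptyset)=0$ satisfies
\[
\E_{S\sim\calD}[f(S_t)]\quad\ge\quad t\cdot F(\bx)\enspace.
\]
\end{definition}

The case $t=1$ is Submodular Dominance, and linear functions give equality for every $t$. For monotone $f$, the inequality implies $\E[f(S)]\ge t\cdot F(\bx)$ for the original set $S$.

\subsection{Cylinder Inequalities and Submodular Dominance}

We write $x^A\coloneqq\prod_{i\in A}x_i$.

\begin{definition}[$\lambda$-bounded]
Let $\lambda\ge1$. A distribution $\calD$ with marginals $\bx$ is \emph{$\lambda$-bounded} if every non-empty $A\subseteq U$ satisfies
\[
\Pr_{S\sim\calD}[A\subseteq S]\quad\le\quad\lambda^{|A|-1}\,x^A\enspace.
\]
It satisfies \emph{Negative Cylinder Dependence} (NCD) if the laws of both $S$ and $U\setminus S$ are $1$-bounded.
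\end{definition}

The results of~\cite{QS22} form the chain
\[
\text{WNR}\quad\Longrightarrow\quad\text{Submodular Dominance}\quad\Longrightarrow\quad\text{NCD}\enspace,
\]
in which neither arrow can be reversed (for the second, see also~\cite{CVZ10}). In particular, they give an NCD distribution and a monotone function with $\E[f(S)]=\frac{12}{13}F(\bx)$. They ask~\cite[Section 6]{QS22} whether weaker conditions such as NCD guarantee a constant fraction of $F(\bx)$, either for non-negative $f$ or for monotone $f$. To our knowledge, no constant was known in either case. Conditions on pairs are not enough: Dughmi, Kalayci, and Patel~\cite{DKP24} construct pairwise independent distributions that lose an unbounded factor on matroid rank functions.

Our main result says that $t$-Dominance and cylinder inequalities are nearly equivalent.

\begin{restatable}{theorem}{Main}\label{thm:main}
Every $\lambda$-bounded distribution satisfies $\frac{1}{1+\lambda}$-Dominance. Conversely, every distribution that satisfies $t$-Dominance is $\frac1t$-bounded. In particular, NCD implies $\frac12$-Dominance.
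\end{restatable}

Thus, for every distribution, the best values of $1/t$ and of $\lambda$ differ by at most $1$.

\medskip
\textbf{Monotone Functions.}
Theorem~\ref{thm:main} settles the monotone question. We can also compare with the stronger benchmark $f^+$. Let $\gamma_\lambda\coloneqq\int_0^\infty\frac{u}{\lambda+u}e^{-u}\,du$, so that $\gamma_1=0.4036\ldots$.

\begin{restatable}{theorem}{Mono}\label{thm:mono}
If $\calD$ is $\lambda$-bounded with marginals $\bx$ and $f$ is monotone, non-negative, and submodular, then
\[
\E_{S\sim\calD}[f(S)]\ \ge\ \frac{F(\bx)}{1+\lambda}
\qquad\text{and}\qquad
\E_{S\sim\calD}[f(S)]\ \ge\ \gamma_\lambda f^+(\bx)\ \ge\ \frac{f^+(\bx)}{2+\lambda}\enspace.
\]
In particular, NCD distributions obtain $\frac12F(\bx)$ and $0.403\,f^+(\bx)$.
\end{restatable}

For integer $\lambda$, both denominators are within $1$ of the best possible (Proposition~\ref{prop:tight}).

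\medskip
\textbf{General Functions.}
For non-monotone $f$, the elements removed by thinning may destroy value when they are put back. We control this effect unless the marginals approach both ends of $[0,1]$.

\begin{restatable}{theorem}{General}\label{thm:general}
Let $f$ be non-negative and submodular. If $\calD$ is $\lambda$-bounded and all its marginals are at most $p<1/\lambda$, then
\[
\E_{S\sim\calD}[f(S)]\quad\ge\quad\frac{(1-\lambda p)^2}{4\lambda}\cdot F(\bx)\enspace.
\]
In particular, an NCD distribution obtains $\frac{\delta^2}{4}F(\bx)$ if all its marginals are at most $1-\delta$, or if all are at least $\delta$.
\end{restatable}

With no restriction on the marginals, the answer to the question of~\cite{QS22} is negative.

\begin{restatable}{theorem}{Lower}\label{thm:lower}
For all large $n$, there are an NCD distribution $\calD$ on $n+1$ elements and a non-negative submodular $f$ such that $F(\bx)>0$ and $\E_{S\sim\calD}[f(S)]\le O(1/\log n)\cdot F(\bx)$.
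\end{restatable}

\medskip
\textbf{Techniques and Earlier Work.}
We rely on recent progress on Talagrand's conjectures about spread measures~\cite{Tal10}. Adapting a method of Li~\cite{Li26}, Fang and Wang~\cite{FW26} proved that a thinned spread measure is stochastically dominated by a product measure. Park and Talagrand~\cite{PT26} give a related second moment argument. Applied to $\calD$ itself, such domination bounds $\E[f(S_t)]$ from \emph{above} for monotone $f$. We obtain lower bounds by applying it to each conditional law of $S\setminus i$ given $i\in S$, where it serves as a substitute for WNR. Theorem~\ref{thm:general} also needs a monotone way to charge lost value to individual elements, and Theorem~\ref{thm:lower} uses a construction in the style of Balcan and Harvey~\cite{BH18}.

\subsection{Applications}

\textbf{Concentration.}
Duppala, Li, Luque, Srinivasan, and Valieva~\cite{DLLSV23} proved a Chernoff bound for the lower tail of a monotone submodular function below $F(\bx)$ under WNR. That bound fails under NCD. We show that a bound of the same type holds below $F(\bx)/2$.

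\begin{restatable}[Lower Tail]{theorem}{Tail}\label{thm:tail}
Let $\calD$ be NCD with marginals $\bx$. Let $f$ be submodular with $f(\emptyset)=0$ and marginal values in $[0,1]$, and let $\mu\coloneqq F(\bx)$. For $0<\delta\le\frac12$,
\[
\Pr_{S\sim\calD}\big[f(S)\le(\tfrac12-\delta)\mu\big]\quad\le\quad2e^{-\delta^2\mu/14}\enspace.
\]
\end{restatable}

\medskip
\textbf{Max-Entropy Rounding.}
The max-entropy distribution with given marginals in the relative interior of a matroid base polytope has the form $\Pr[B]\propto\prod_{i\in B}w_i$. It may have positively correlated elements, so the theorem of~\cite{QS22} does not apply to it. Our results do.

\begin{restatable}[Max-Entropy Rounding]{theorem}{MaxEnt}\label{thm:maxent}
For every matroid and all positive weights $w_i$, the distribution $\Pr[B]\propto\prod_{i\in B}w_i$ over bases is $e$-bounded. Hence it obtains $F(\bx)/(1+e)$ for every monotone non-negative submodular function, where $\bx$ is its marginal vector.
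\end{restatable}

\medskip
\textbf{Contention Resolution Schemes.}
Offline contention resolution schemes (CRSs) for matroids under WNR were obtained in~\cite{QS22}. Under pairwise independence, constant selectability is possible for several classes of matroids but not for all~\cite{DKP24,GHKL24}. We handle all matroids under NCD, and we also obtain online schemes (OCRSs). Here $\calP_\calI$ is the convex hull of the indicator vectors of the members of a downward-closed family $\calI$. The remaining definitions are in Section~\ref{sec:rounding}.

\begin{restatable}[Contention Resolution]{theorem}{CRS}\label{thm:crs}
Let $\calD$ be $\lambda$-bounded with marginals in $\calP_\calI$. If $\calI$ is a matroid, then $\calD$ has a $\gamma_\lambda$-selectable CRS. If $\calI$ has a $(b,c)$-selectable greedy OCRS for product distributions, then $\calD$ has a $\frac{bc}{\lambda+b}$-selectable OCRS against the almighty adversary.
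\end{restatable}

\medskip
\textbf{Submodular Prophet Inequalities.}
The submodular prophet inequalities (SPIs) of~\cite{RS17,CL21,QS22} assume independent items. We extend the monotone guarantee $c(1-e^{-b})$ of~\cite{QS22} to correlated items, losing a factor of $\lambda+b$.

\begin{restatable}[Submodular Prophet Inequalities]{theorem}{SPI}\label{thm:spi}
Suppose that $\calI$ has a $(b,c)$-selectable greedy OCRS for product distributions and that the set of realized elements is $\lambda$-bounded. Then there is a $\frac{c(1-e^{-b})}{\lambda+b}$ SPI for monotone non-negative submodular functions against the almighty adversary.
\end{restatable}

\section{Cylinder Inequalities and Negative Regression}\label{sec:regression}

This section shows that $\lambda$-bounded distributions have a regression property after thinning. Throughout the paper we delete elements with marginal $0$, which affects none of our statements. The words ``increasing'' and ``decreasing'' are meant in the weak sense.

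We start with a version of the thinning theorem of Fang and Wang~\cite{FW26} that allows unequal parameters and total mass below $1$. Appendix~\ref{app:thin} contains a full proof, by the second moment method of~\cite{PT26}. We claim no novelty for that argument.

\begin{restatable}{lemma}{Thin}\label{lem:thin}
Let $V$ be a finite set, $t\in(0,1)$, and $z_j>0$ for $j\in V$. Let $\bq\in[0,1]^V$ satisfy $q_j\ge\frac{tz_j}{1-t+tz_j}$ for all $j$. Let $\nu$ be a non-negative measure on $2^V$ of total mass $\rho\le1$ such that $\nu(\{S:A\subseteq S\})\le z^A$ for all $A\subseteq V$. Then every decreasing $m:2^V\to\mathbb{R}_{\ge0}$ satisfies
\[
\sum_{S\subseteq V}\nu(S)\,\E[m(S_t)]\quad\ge\quad(2\rho-1)\E_{R\sim\bq}[m(R)]\enspace.
\]
\end{restatable}

\begin{proposition}\label{prop:regression}
Let $\calD$ be $\lambda$-bounded with marginals $\bx$, let $u>0$, and let $t\coloneqq\frac{u}{\lambda+u}$. Let $\bq\in[0,1]^n$ satisfy $q_j\ge\frac{ux_j}{1+ux_j}$ for all $j$. If $m:2^U\to\mathbb{R}$ is decreasing and does not depend on element $i$, then
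\[
\E_{S\sim\calD}[m(S_t)\mid i\in S]\quad\ge\quad\E_{R\sim\bq}[m(R)]\enspace.
\]
\end{proposition}

\begin{proof}
After adding a constant, we may assume $m\ge0$. For $A\subseteq U\setminus i$,
\[
\Pr[A\subseteq S\mid i\in S]\quad=\quad\frac{\Pr[A\cup i\subseteq S]}{x_i}\quad\le\quad\lambda^{|A|}x^A\enspace.
\]
Apply Lemma~\ref{lem:thin} to the conditional law of $S\setminus i$, with $\rho=1$ and $z_j=\lambda x_j$. For our choice of $t$, we have $\frac{tz_j}{1-t+tz_j}=\frac{ux_j}{1+ux_j}$.
\end{proof}

We will use two valid choices of $\bq$: $q_j=ux_j$ for $u\le1$, and $q_j=1-e^{-ux_j}$ for any $u>0$.

\section{A Characterization of Approximate Submodular Dominance}

\subsection{Cylinder Inequalities are Necessary and Sufficient}

For submodular $f$, define
\[
m_i(T)\quad\coloneqq\quad f\big((T\cap[i-1])\cup i\big)-f\big(T\cap[i-1]\big)\enspace.
\]
Each $m_i$ is decreasing and does not depend on element $i$. By telescoping,
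\begin{equation}\label{eq:telescope}
f(T)-f(\emptyset)=\sum_{i\in T}m_i(T)
\qquad\text{and}\qquad
F(\bq)-f(\emptyset)=\sum_{i\in U}q_i\E_{R\sim\bq}[m_i(R)]\enspace.
\end{equation}

\begin{lemma}\label{lem:dominance}
Let $\calD$ be $\lambda$-bounded with marginals $\bx$, let $u\in(0,1]$, and let $t\coloneqq\frac{u}{\lambda+u}$. Every submodular $f$ satisfies
\[
\E_{S\sim\calD}[f(S_t)]-f(\emptyset)\quad\ge\quad\frac{F(u\bx)-f(\emptyset)}{\lambda+u}\enspace.
\]
In particular, $\E[f(S_t)]\ge F(u\bx)/(\lambda+u)$ if $f(\emptyset)\ge0$.
\end{lemma}

\begin{proof}
The coin that decides whether to keep $i$ is independent of the pair $(S,S_t\setminus i)$. So \eqref{eq:telescope} and Proposition~\ref{prop:regression} give
\[
\E[f(S_t)]-f(\emptyset)
\ =\ \sum_i tx_i\E[m_i(S_t)\mid i\in S]
\ \ge\ \sum_i tx_i\E_{R\sim u\bx}[m_i(R)]
\ =\ \frac tu\big(F(u\bx)-f(\emptyset)\big)\enspace.
\]
The last assertion follows because $\lambda+u\ge1$.
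\end{proof}

\Main*

\begin{proof}
The first statement is Lemma~\ref{lem:dominance} with $u=1$. For the converse we use the test functions of~\cite{QS22}. For non-empty $A$, the function $f(T)=-\one_{A\subseteq T}$ is submodular and vanishes at $\emptyset$. For this function, $t$-Dominance reads $t^{|A|}\Pr[A\subseteq S]\le t\,x^A$, which is the required inequality.
\end{proof}

\subsection{NCD is Sufficient for Monotone Functions}

We recall the Poisson clock argument of~\cite{CCPV07}. Let $f$ be monotone, non-negative, and submodular. Put $q_j(u)\coloneqq1-e^{-ux_j}$ and $\Phi(u)\coloneqq F(\bq(u))$. For all sets $O$ and $R$, we have $f(O)\le f(R)+\sum_{i\in O}(f(R\cup i)-f(R))$. Averaging over an $O$ that attains $f^+(\bx)$ and an independent $R\sim\bq(u)$ gives
\begin{equation}\label{eq:clock}
\Phi'(u)=\sum_ix_i\E_{R\sim\bq(u)}[f(R\cup i)-f(R)]\ \ge\ f^+(\bx)-\Phi(u),
\quad\text{so}\quad
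\Phi(u)\ge(1-e^{-u})f^+(\bx)\enspace.
\end{equation}

\Mono*

\begin{proof}
Both factors are at most $1$, so we may subtract $f(\emptyset)$ and assume $f(\emptyset)=0$. The first inequality follows from Theorem~\ref{thm:main} and $f(S)\ge f(S_t)$.

For the second, we use all thinning rates at once. Let $G(t)\coloneqq\E[f(S_t)]$ and $f_i(T)\coloneqq f(T\cup i)-f(T\setminus i)$. For $t=\frac{u}{\lambda+u}$, Proposition~\ref{prop:regression} and the monotonicity of $f$ give
\[
G'(t)\ =\ \sum_ix_i\E[f_i(S_t)\mid i\in S]\ \ge\ \sum_ix_i\E_{R\sim\bq(u)}[f_i(R)]\ \ge\ \Phi'(u)\enspace.
\]
We integrate over $t$, integrate by parts, and apply \eqref{eq:clock}:
\[
G(1)\ \ge\ \int_0^\infty\frac{\lambda\,\Phi'(u)}{(\lambda+u)^2}\,du
\ =\ \int_0^\infty\frac{2\lambda\,\Phi(u)}{(\lambda+u)^3}\,du
\ \ge\ f^+(\bx)\int_0^\infty\frac{2\lambda(1-e^{-u})}{(\lambda+u)^3}\,du\enspace.
\]
Two more integrations by parts show that the last integral is $\gamma_\lambda$. Finally, by Cauchy--Schwarz,
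\[
1\ =\ \Big(\int_0^\infty ue^{-u}\,du\Big)^2\ \le\ \gamma_\lambda\int_0^\infty u(\lambda+u)e^{-u}\,du\ =\ \gamma_\lambda(\lambda+2)\enspace.\qedhere
\]
\end{proof}

The following limits are proved in Appendix~\ref{app:examples}.

\begin{restatable}{proposition}{Tight}\label{prop:tight}
In Theorem~\ref{thm:mono}, no factor larger than $1/\lambda$ is possible for $F(\bx)$. For integer $\lambda$, no factor larger than $1/(1+\lambda)$ is possible for $f^+(\bx)$. In Theorem~\ref{thm:general}, no positive factor is possible when $\lambda>1$ and $p=1/\lambda$.
\end{restatable}

\subsection{NCD is Sufficient for Bounded Marginals}

We now bound the value lost in passing from $S_t$ back to $S$. We assign each element outside $S_t$ a charge that covers its share of the loss. The charges must be increasing in $S_t$ so that Proposition~\ref{prop:regression} applies. They come from the parametric minimization behind Fujishige's lexicographically optimal base~\cite{Fuj80}, and their monotonicity is an instance of Topkis's comparison argument~\cite{Top78}.

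\begin{lemma}\label{lem:charges}
For every non-negative submodular $f$, there are functions $\xi_i:2^U\to\mathbb{R}_{\ge0}$, $i\in U$, such that:
\begin{enumerate}
\item[(a)] $\xi_i$ is increasing and does not depend on element $i$;
\item[(b)] $\sum_{i\notin T}\xi_i(T)\le f(T)$ for all $T$;
\item[(c)] $f(S)\ge f(T)-\sum_{i\in S\setminus T}\xi_i(T)$ for all $T\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\ge0$, let $g_\alpha(B)\coloneqq f(B)+\alpha|B|$. The minimizers of this submodular function over $\{B:T\subseteq B\subseteq S\}$ are closed under intersection. Let $B_\alpha(T,S)$ be the smallest one. We claim that
\begin{equation}\label{eq:topkis}
B_\alpha(T,S)\ \subseteq\ B_\alpha(T',S')\qquad\text{whenever }T\subseteq T'\text{ and }S\subseteq S'\enspace.
\end{equation}
Call these two sets $B$ and $B'$. The set $B\cup B'$ is feasible for the second problem, so
\[
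g_\alpha(B)-g_\alpha(B\cap B')\quad\ge\quad g_\alpha(B\cup B')-g_\alpha(B')\quad\ge\quad0\enspace.
\]
The set $B\cap B'$ is feasible for the first problem, so it is also a minimizer. Hence $B\subseteq B'$.

Next, $H(\alpha)\coloneqq\min_{T\subseteq B\subseteq S}\big(f(B)+\alpha|B\setminus T|\big)$ is a minimum of finitely many affine functions. It equals $f(T)$ for large $\alpha$, and its derivative is $|B_\alpha(T,S)\setminus T|$ at all but finitely many points. Therefore
\begin{equation}\label{eq:parametric}
\int_0^\infty|B_\alpha(T,S)\setminus T|\,d\alpha\quad=\quad f(T)-\min_{T\subseteq B\subseteq S}f(B)\enspace.
\end{equation}

Define $\xi_i(T)\coloneqq\int_0^\infty\one_{i\in B_\alpha(T\setminus i,\,U)}\,d\alpha$. Property (a) follows from \eqref{eq:topkis}. Property (b) follows from \eqref{eq:parametric} with $S=U$, since $f\ge0$. For (c), note that $B_\alpha(T,S)\subseteq S\cap B_\alpha(T,U)$ by \eqref{eq:topkis}. So \eqref{eq:parametric} gives
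\[
f(T)-f(S)\quad\le\quad\int_0^\infty|B_\alpha(T,S)\setminus T|\,d\alpha\quad\le\quad\sum_{i\in S\setminus T}\xi_i(T)\enspace.\qedhere
\]
\end{proof}

\General*

\begin{proof}
Let $u\in(0,1]$, $t\coloneqq\frac{u}{\lambda+u}$, and $R\sim u\bx$. By (a), Proposition~\ref{prop:regression} applies to $-\xi_i$. Together with (b), this gives
\begin{align*}
\E\Big[\sum_{i\in S\setminus S_t}\xi_i(S_t)\Big]
\ &=\ (1-t)\sum_ix_i\E[\xi_i(S_t)\mid i\in S]
\ \le\ (1-t)\sum_ix_i\E[\xi_i(R)]\\
&=\ (1-t)\sum_i\frac{x_i}{1-ux_i}\E[\one_{i\notin R}\,\xi_i(R)]
\ \le\ \frac{\lambda}{\lambda+u}\cdot\frac{p}{1-up}\cdot F(u\bx)\enspace.
\end{align*}
By (c) and Lemma~\ref{lem:dominance},
\begin{equation}\label{eq:general}
\E[f(S)]\quad\ge\quad\frac{1-\lambda p-up}{(\lambda+u)(1-up)}\cdot F(u\bx)\enspace.
\end{equation}
The function $u\mapsto F(u\bx)$ is concave and non-negative, so $F(u\bx)\ge uF(\bx)$. Put $\delta\coloneqq1-\lambda p$ and $u\coloneqq\delta/2$. Using $1-up\le1$, we obtain
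\[
\E[f(S)]\quad\ge\quad\frac{\delta^2(2-p)}{2(2\lambda+\delta)}\,F(\bx)\quad\ge\quad\frac{\delta^2}{4\lambda}\,F(\bx)\enspace.
\]
The last step holds because $\lambda(2-p)\ge1$.

For NCD distributions, take $\lambda=1$. If all marginals are at least $\delta$, apply the result to the random set $U\setminus S$ and the submodular function $T\mapsto f(U\setminus T)$.
\end{proof}

For small marginals it is better to take $u=1$ in \eqref{eq:general}. Under NCD this gives the factor $\frac{1-2p}{2-2p}$, which tends to $\frac12$ as $p\to0$.

\subsection{NCD is Not Sufficient in General}

NCD says little about a distribution conditioned on one rare element. We exploit this by hiding a bad distribution behind such an element. The next lemma, proved in Appendix~\ref{app:examples}, supplies the bad distribution.

\begin{restatable}{lemma}{Gadget}\label{lem:gadget}
Let $n$ be large, $V\coloneqq[n]$, $k\coloneqq\lfloor\frac14\ln n\rfloor$, and $y\coloneqq k/n$. Let $\pi$ be the product distribution on $2^V$ with all marginals $y$. There are a distribution $\nu$ on $2^V$ and a monotone non-negative submodular $g$ such that $\E_\nu[g]\le7$, $\E_\pi[g]\ge k/16$, and all $Z\subseteq V$ satisfy
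\[
\Pr_{Y\sim\nu}[Y\cap Z=\emptyset]\ \le\ (1-y)^{|Z|}
\qquad\text{and}\qquad
\Pr_{Y\sim\nu}[Z\subseteq Y]\ \ge\ y^{|Z|}\enspace.
\]
\end{restatable}

\Lower*

\begin{proof}
Take the objects of Lemma~\ref{lem:gadget} and add a new element $0$ to $V$. Let $\epsilon\coloneqq\min_Y\pi(Y)>0$. Define $\calD$ by
\[
\Pr[0\in S,\ V\setminus S=Y]=\epsilon\,\nu(Y)
\qquad\text{and}\qquad
\Pr[0\notin S,\ V\setminus S=Y]=\pi(Y)-\epsilon\,\nu(Y)\enspace.
\]
Then $x_0=\epsilon$, and $V\setminus S$ has law $\pi$. So both cylinder inequalities are equalities for subsets of $V$. For the sets $Z\cup0$ with $Z\subseteq V$,
\begin{align*}
\Pr[Z\cup0\subseteq S]\ &=\ \epsilon\Pr_\nu[Y\cap Z=\emptyset]\ \le\ \epsilon(1-y)^{|Z|}\enspace,\\
\Pr[(Z\cup0)\cap S=\emptyset]\ &=\ y^{|Z|}-\epsilon\Pr_\nu[Z\subseteq Y]\ \le\ (1-\epsilon)y^{|Z|}\enspace.
\end{align*}
Thus $\calD$ is NCD.

Let $f(S)\coloneqq\one_{0\in S}\cdot g(V\setminus S)$. Once the status of $0$ is fixed, $f$ is submodular in the other elements. The marginal value of $0$ is $g(V\setminus S)$, which is decreasing in $S$. So all mixed second differences of $f$ are non-positive, and $f$ is submodular. Finally, $\E_\calD[f]=\epsilon\E_\nu[g]\le7\epsilon$, while $F(\bx)=\epsilon\E_\pi[g]\ge\epsilon k/16$.
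\end{proof}

\section{Applications to Concentration}

The plan is to condition on the lower tail event and apply dominance to the conditional law. Conditioning changes the marginals, so we first need a bound that tolerates this. Let $f$ and $\mu$ be as in Theorem~\ref{thm:tail}. Put $w_i\coloneqq\E_{R\sim\bx}[m_i(R)]\in[0,1]$ and $w(S)\coloneqq\sum_{i\in S}w_i$. By \eqref{eq:telescope}, $\sum_ix_iw_i=\mu$.

\begin{lemma}\label{lem:robust}
If a random set $S'$ satisfies $\Pr[A\subseteq S']\le\lambda^{|A|}x^A$ for all $A$, then
\[
(1+\lambda)\E[f(S')]\quad\ge\quad2\E[w(S')]-\lambda\mu\enspace.
\]
\end{lemma}

\begin{proof}
Let $t\coloneqq\frac1{1+\lambda}$. For each $i$, define the measure $\nu(T)\coloneqq\Pr[S'=T\cup i]/(\lambda x_i)$ on subsets of $U\setminus i$. It satisfies the hypothesis of Lemma~\ref{lem:thin} with $z_j=\lambda x_j$, $q_j=x_j$, and $\rho=\Pr[i\in S']/(\lambda x_i)$. Since $m_i\ge0$, the lemma gives
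\[
\E[\one_{i\in S'}\,m_i(S'_t)]\quad\ge\quad\big(2\Pr[i\in S']-\lambda x_i\big)w_i\enspace.
\]
Multiply by $t$ and sum over $i$. By \eqref{eq:telescope}, the left side becomes $\E[f(S'_t)]$, which is at most $\E[f(S')]$.
\end{proof}

\Tail*

\begin{proof}
Linear functions obey Chernoff bounds under NCD~\cite{PS97}. Indeed, for $\theta\ge0$, the function $e^{-\theta w(S)}$ is a multilinear polynomial in the indicators $\one_{i\notin S}$ with non-negative coefficients. Its expectation is therefore at most its expectation under the product distribution. Hence
\[
\Pr[w(S)<(1-\delta/2)\mu]\quad\le\quad e^{-\delta^2\mu/8}\enspace.
\]

It remains to bound the probability of the event $\calE$ that $f(S)\le(\frac12-\delta)\mu$ and $w(S)\ge(1-\delta/2)\mu$. Assume $\Pr[\calE]>0$, and let $\lambda\coloneqq1+\delta/3$. As in work on sunflowers~\cite{ALWZ21}, we pass to a core. Let $C$ be an inclusion-maximal set with
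\[
\Pr[C\subseteq S\mid\calE]\quad\ge\quad\lambda^{|C|}x^C\enspace.
\]
Such a set exists because $\emptyset$ satisfies the inequality. By NCD, the left side is at most $x^C/\Pr[\calE]$, so $\Pr[\calE]\le\lambda^{-|C|}$.

Let $S'$ have the law of $S\setminus C$ conditioned on $\calE$ and on $C\subseteq S$. By the maximality of $C$, it satisfies the hypothesis of Lemma~\ref{lem:robust}. We always have $f(S')\le(\frac12-\delta)\mu$ and $w(S')\ge(1-\delta/2)\mu-|C|$. Therefore
\[
\Big(1-\frac{11\delta}{6}\Big)\mu\quad\ge\quad\Big(2+\frac\delta3\Big)\Big(\frac12-\delta\Big)\mu\quad\ge\quad\Big(1-\frac{4\delta}{3}\Big)\mu-2|C|\enspace,
\]
which gives $|C|\ge\delta\mu/4$. Since $\ln\lambda\ge\frac{\delta}{3+\delta}\ge\frac{2\delta}{7}$, we conclude that $\Pr[\calE]\le e^{-\delta^2\mu/14}$.
\end{proof}

\section{Applications to Rounding and Prophet Inequalities}\label{sec:rounding}

\subsection{Max-Entropy Rounding}

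We use the following consequence of the theory of Lorentzian polynomials.

\begin{proposition}[\cite{BrH20}]\label{prop:lorentzian}
Take the basis generating polynomial $\sum_B\prod_{i\in B}z_i$ of a matroid of rank $k$. Replace each $z_i$ by a linear form in $r,s$ with non-negative coefficients, and write the result as $\sum_{\ell}a_\ell\,r^\ell s^{k-\ell}$. Then the sequence $a_\ell/\binom k\ell$ is log-concave and has no internal zeros.
\end{proposition}

\MaxEnt*

\begin{proof}
Let $k$ be the rank, and fix $A$ of size $j$ with $1\le j\le k$; larger sets lie in no base. Substitute $z_i=w_i(s+r\one_{i\in A}/x_i)$ and divide by $\sum_B\prod_{i\in B}w_i$. The coefficients are
\[
a_\ell\quad=\quad\sum_{A'\subseteq A,\ |A'|=\ell}\frac{\Pr[A'\subseteq B]}{x^{A'}}\enspace.
\]
In particular, $a_0=1$ and $a_1=j$. By Proposition~\ref{prop:lorentzian},
\[
\frac{\Pr[A\subseteq B]}{x^A}\ =\ a_j\ \le\ \binom kj\Big(\frac jk\Big)^j\ \le\ \frac{j^j}{j!}\ =\ \prod_{\ell=1}^{j-1}\Big(1+\frac1\ell\Big)^\ell\ \le\ e^{j-1}\enspace.
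\]
(For $j=2$, the bound $a_2\le2$ is due to Huh, Schr\"oter, and Wang~\cite{HSW22}.) Now apply Theorem~\ref{thm:mono}.
\end{proof}

\subsection{Contention Resolution Schemes}

A CRS receives a set $S\sim\calD$ of \emph{active} elements and selects a subset of $S$ that lies in $\calI$. It is \emph{$c$-selectable} if it selects each $i$ with probability at least $cx_i$. An OCRS must decide on each element when it arrives. The \emph{almighty adversary} chooses the arrival order with knowledge of all random outcomes.

A \emph{greedy OCRS}~\cite{FSZ16} associates with a vector $\bq$ a possibly random downward-closed family $\calF\subseteq\calI$. It accepts an active element whenever the accepted set stays in $\calF$. Call $i$ \emph{safe} for $T$ if $I\cup i\in\calF$ for all $I\in\calF$ with $I\subseteq T$. This event is decreasing in $T$ and does not depend on whether $i\in T$. An active element that is safe for the active set is accepted in every arrival order. For $b\in(0,1]$, the scheme is \emph{$(b,c)$-selectable} if, for all $\bq\in b\calP_\calI$, each $i$ is safe for $R\sim\bq$ with probability at least $c$.

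\begin{proposition}[\cite{Dug20}]\label{prop:dughmi}
For a matroid with rank function $\mathrm{rk}$, a distribution $\calD$ has a $c$-selectable CRS if and only if $\E_{S\sim\calD}[\mathrm{rk}(S\cap Z)]\ge c\,\E_{S\sim\calD}[|S\cap Z|]$ for all $Z\subseteq U$.
\end{proposition}

\CRS*

\begin{proof}
For the first statement, let $f(S)\coloneqq\mathrm{rk}(S\cap Z)$. Since $\bx$ is a convex combination of independent sets, $f^+(\bx)\ge\sum_{i\in Z}x_i$. Combine Theorem~\ref{thm:mono} with Proposition~\ref{prop:dughmi}.

For the second, let $t\coloneqq\frac{b}{\lambda+b}$. Thin the active elements as they arrive, and run the greedy OCRS for $b\bx$ on $S_t$. Let $\sigma_i(T)$ be the probability over $\calF$ that $i$ is safe for $T$. By Proposition~\ref{prop:regression} with $u=b$, element $i$ is accepted with probability at least
\[
tx_i\E[\sigma_i(S_t)\mid i\in S]\quad\ge\quad tx_i\E_{R\sim b\bx}[\sigma_i(R)]\quad\ge\quad tcx_i\enspace.\qedhere
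\]
\end{proof}

Matroids have $(b,1-b)$-selectable greedy OCRSs~\cite{FSZ16}. Taking $b=\sqrt2-1$ gives online selectability $3-2\sqrt2>0.171$ for every NCD distribution with marginals in the matroid polytope.

\subsection{Submodular Prophet Inequalities}

In this setting the elements are partitioned into \emph{items}. The objective $f$ is defined on sets of elements, and $\calI$ consists of sets of items. A set of \emph{realized} elements, at most one per item, is drawn from a known distribution. Items arrive one at a time and reveal their realizations, and we must decide immediately whether to accept each. An $\alpha$ SPI is an algorithm with expected value at least $\alpha\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the expected value of the best feasible choice in hindsight.

Independent items give a $1$-bounded distribution. For a correlated example, assign $n$ distinct types to $n$ items by a uniformly random bijection. Any $j$ given item--type pairs occur together with probability at most $(n-j)!/n!\le(j^j/j!)\,n^{-j}$, so this distribution is $e$-bounded.

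\SPI*

\begin{proof}
Let $p_a$ be the probability that element $a$ is realized, and let $x_a\le p_a$ be the probability that it belongs to the optimal choice. Then $f^+(\bx)\ge\mathrm{OPT}$. The vector $\bar\bx$ obtained by summing $\bx$ over each item lies in $\calP_\calI$.

Keep each realized $a$ independently with probability $x_a/p_a$. The resulting set $S$ is $\lambda$-bounded with marginals $\bx$. Let $t\coloneqq\frac b{\lambda+b}$, and run the greedy OCRS for $b\bar\bx$, declaring active the items that meet $S_t$.

For a set $T$ of elements, let $\sigma_a(T)$ be the probability over $\calF$ that the item of $a$ is safe for the set of items meeting $T$. This function is decreasing and does not depend on $a$. The items meet $R\sim b\bx$ independently, with probabilities at most $b\bar\bx$, so $\E[\sigma_a(R)]\ge c$.

In every arrival order, the algorithm accepts the set $Q$ of elements of $S_t$ whose items are safe. By \eqref{eq:telescope}, $f(Q)-f(\emptyset)\ge\sum_{a\in Q}m_a(S_t)$. The functions $\sigma_a$ and $m_a$ are non-negative and decreasing, and so is their product. Proposition~\ref{prop:regression} and Harris's inequality give
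\begin{align*}
\E[f(Q)]-f(\emptyset)
\ &\ge\ \sum_atx_a\E[\sigma_a(S_t)m_a(S_t)\mid a\in S]
\ \ge\ \sum_atx_a\E[\sigma_a(R)m_a(R)]\\
&\ge\ tc\sum_ax_a\E[m_a(R)]
\ =\ \frac{c}{\lambda+b}\big(F(b\bx)-f(\emptyset)\big)\enspace.
\end{align*}
Finally, $f(\emptyset)\ge0$, and $F(b\bx)\ge\Phi(b)\ge(1-e^{-b})\,\mathrm{OPT}$ by \eqref{eq:clock}.
\end{proof}

For matroids and NCD realizations, $b=0.37$ gives a $1/7.04$ SPI.

\section{Conclusion and Open Questions}

We have shown that the necessary condition of Qiu and Singla is sufficient up to a factor of $2$ for monotone functions. For general non-negative functions it is sufficient up to a constant factor, except when the marginals approach both $0$ and $1$. Two quantitative questions remain.

\medskip
\textbf{The Optimal Constant.}
For NCD distributions and monotone functions, the best factor with respect to $F(\bx)$ lies between $\frac12$ and $\frac{12}{13}$; our argument does not recover the factor $1$ that holds under WNR. For $1$-bounded distributions, the best factor with respect to $f^+(\bx)$ lies between $0.403$ and $\frac12$. If Lemma~\ref{lem:thin} held for $\rho=1$ with $q_j=1-(1-t)^{z_j}$, the proof of Theorem~\ref{thm:mono} would give exactly $\frac12$. We do not know whether it does.

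\medskip
\textbf{Unrestricted Marginals.}
Is the loss in Theorem~\ref{thm:lower} always $O(\log n)$? When the marginals are at most $1-\delta$, our results place the worst loss under NCD between $\Omega(\log(1/\delta))$ and $O(1/\delta^2)$.

\appendix
\section{Missing Proofs}

\subsection{The Thinning Lemma}\label{app:thin}

\Thin*

\begin{proof}
We may assume $\rho\ge\frac12$, since the left side is non-negative. Lowering $\bq$ then only increases the right side, so we may assume $\frac{q_j}{1-q_j}=\frac{tz_j}{1-t}$ for all $j$. The function $m$ is a non-negative combination of indicators of downward-closed families, so we may also assume that it is such an indicator.

Let $M\coloneqq\E_{R\sim\bq}[m(R)]$. Let $P:\mathbb{R}^V\to\mathbb{R}$ be the multilinear polynomial that agrees with $m$ on $\{0,1\}^V$, and expand it as
\[
P(y)\quad=\quad\sum_{A\subseteq V}a_A\prod_{j\in A}\frac{y_j-q_j}{\sqrt{q_j(1-q_j)}}\enspace.
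\]
The products are orthonormal under the product distribution $\bq$. Hence $a_\emptyset=M$ and $\sum_Aa_A^2=\E[m(R)^2]=M$.

Fix $S$, and define
\[
Y_j\quad\coloneqq\quad
\begin{cases}
1&\text{if }j\in S_t,\\
(q_j-t)/(1-t)&\text{if }j\in S\setminus S_t,\\
q_j&\text{if }j\notin S.
\end{cases}
\]
These variables are independent, and $\E[Y_j]=q_j$. The variance of $Y_j$ is $0$ for $j\notin S$. For $j\in S$, it is $(1-q_j)^2\frac t{1-t}=q_j(1-q_j)/z_j$. Therefore
\[
\E[P(Y)]=M\qquad\text{and}\qquad\E[P(Y)^2]=\sum_{A\subseteq S}\frac{a_A^2}{z^A}\enspace.
\]

Since $Y_j=1$ on $S_t$, the value $P(Y)$ is a linear combination of values of $m$ on supersets of $S_t$. So $P(Y)=0$ whenever $m(S_t)=0$. As $2P-P^2\le1$ always holds, it follows that $m(S_t)\ge2P(Y)-P(Y)^2$. Taking expectations and summing against $\nu$ gives
\[
\sum_S\nu(S)\,\E[m(S_t)]\quad\ge\quad2\rho M-\sum_Aa_A^2\,\frac{\nu(\{S:A\subseteq S\})}{z^A}\quad\ge\quad(2\rho-1)M\enspace.\qedhere
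\]
\end{proof}

\subsection{Example Distributions}\label{app:examples}

\Tight*

\begin{proof}
Let $S=U$ with probability $1/\lambda$, and $S=\emptyset$ otherwise. This distribution is $\lambda$-bounded with all marginals $1/\lambda$. For $f(S)=\min(1,|S|)$, we have $\E[f(S)]=1/\lambda$, while $F(\bx)\to1$ as $n\to\infty$. This proves the first statement. For the cut function of a single edge, $\E[f(S)]=0$, while $F(\bx)>0$ if $\lambda>1$. This proves the third.

For the second, let $d\coloneqq\lambda+1$ and let $n$ be large. With probability $\frac{n}{d(n-1)}$, let $S$ be a uniformly random $d$-subset of $U$; otherwise let $S=\emptyset$. All marginals equal $x\coloneqq\frac1{n-1}$. For $1\le|A|\le d$,
\[
\Pr[A\subseteq S]\quad=\quad x\prod_{\ell=1}^{|A|-1}\frac{d-\ell}{n-\ell}\quad\le\quad x(\lambda x)^{|A|-1}\enspace,
\]
so the distribution is $\lambda$-bounded. The marginals sum to at least $1$, so $f(S)=\min(1,|S|)$ has $f^+(\bx)=1$. On the other hand, $\E[f(S)]\to\frac1{1+\lambda}$.
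\end{proof}

The function $g$ below is a variant of the rank functions that Balcan and Harvey~\cite{BH18} build from expanders.

\Gadget*

\begin{proof}
Let $L\coloneqq4k$ and $N\coloneqq n^4$. Form sets $H_1,\dots,H_N$, each from $L$ independent uniform draws from $V$. For $J\subseteq[N]$, write $H_J\coloneqq\bigcup_{j\in J}H_j$. We first show that with probability $1-o(1)$:
\begin{enumerate}
\item[(i)] for every $Z\subseteq V$, at most a $(1-y)^{|Z|}$ fraction of the sets $H_j$ avoid $Z$;
\item[(ii)] $|H_J|\ge(L-5)|J|$ whenever $|J|\le2k$.
\end{enumerate}

For (i), fix a non-empty $Z$ and put $\beta\coloneqq e^{-2y|Z|}\le(1-y)^{|Z|}$. Each $H_j$ avoids $Z$ with probability $(1-|Z|/n)^L\le\beta^2$. We have $\beta\ge e^{-2k}\ge n^{-1/2}$ and $1-\beta\ge y\ge2/n$, so $\beta-\beta^2\ge1/n$. By Hoeffding's inequality, (i) fails for $Z$ with probability at most $e^{-2N/n^2}=e^{-2n^2}$. A union bound over the $2^n$ sets $Z$ proves (i).

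For (ii), fix $J$ of size $r\le2k$ and expose its $rL$ draws in order. Each repeats an earlier draw with conditional probability at most $2kL/n$. So at least $5r$ repeats occur with probability at most $\binom{rL}{5r}(2kL/n)^{5r}\le((2kL)^2/n)^{5r}$. The sum over all non-empty $J$ is at most $\sum_{r\ge1}((2kL)^{10}/n)^r=o(1)$.

Fix sets satisfying (i) and (ii), and define
\[
h(A,J)\coloneqq|A\cup H_J|-(L-6)|J|
\qquad\text{and}\qquad
g(A)\coloneqq\min\Big\{k,\ \min_{|J|\le k}h(A,J)\Big\}\enspace.
\]
By (ii),
\begin{equation}\label{eq:expansion}
h(A,J)\quad\ge\quad|J|+|A\setminus H_J|\qquad\text{whenever }|J|\le2k\enspace.
\end{equation}
Thus $g$ is non-negative. It is also monotone, and $g(H_j)\le h(H_j,\{j\})\le6$.

To check submodularity, take $A,A'\subseteq V$. If $g(A)=k$, then $g(A\cup A')\le g(A)$ and $g(A\cap A')\le g(A')$. The case $g(A')=k$ is symmetric. Otherwise, let $J$ and $J'$ attain the two inner minima. As a function of the pair $(A,J)$, $h$ is a coverage function minus a linear function. Hence
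\[
g(A)+g(A')\quad\ge\quad h(A\cup A',J\cup J')+h(A\cap A',J\cap J')\enspace.
\]
The second term is at least $g(A\cap A')$. The first is at least $g(A\cup A')$: by definition if $|J\cup J'|\le k$, and by \eqref{eq:expansion} if $k<|J\cup J'|\le2k$.

Now let $R\sim\pi$. By Chebyshev's inequality, $|R|\ge k/2$ with probability $1-o(1)$. The probability that $|R\cap H_j|\ge5$ for some $j$ is at most $N(Ly)^5=o(1)$. Outside these bad events, \eqref{eq:expansion} gives, for all $|J|\le k$,
\[
h(R,J)\quad\ge\quad|J|+\max(0,|R|-4|J|)\quad\ge\quad|R|/4\quad\ge\quad k/8\enspace.
\]
So $\E_\pi[g]\ge k/16$ for large $n$.

Finally, let $\nu$ return $V$ with probability $y$, and a uniformly random $H_j$ otherwise. Then $\E_\nu[g]\le yk+6\le7$. Both probability bounds are trivial for $Z=\emptyset$. For non-empty $Z$, the first follows from (i), and the second holds because $\Pr_\nu[Z\subseteq Y]\ge y$.
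\end{proof}

\end{document}
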